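# The secrecy capacity of fading MIMO wiretap channels at high SNR: a total-variation log log P law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-SNR growth of the secrecy capacity of the fast-fading multi-antenna wiretap channel when the transmitter knows only the channel statistics. The result covers all antenna numbers and all fading laws of finite variance and finite differential entropy. No degradedness or other ordering is assumed.

When the two channel matrices have equal rank, the capacity is $(2\tau+o(1))\log\log P$, where $\tau$ is the total variation distance between the laws of their row spaces. In this case Gaussian signalling achieves only a bounded rate, and signalling without a prefix channel achieves half the leading term. The asymptotically optimal inputs are built from Besicovitch-type sets. When the ranks differ, we determine the capacity up to a bounded gap. We also show that the $\log\log P$ term in the aligned-image-sets bound for the broadcast channel is achievable.

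## 1. Problem and results

A transmitter with $n$ antennas sends $X\in\mathbb C^n$ with average power at most $P$. The legitimate receiver (Bob) and the eavesdropper (Eve) observe
$$Y=HX+N_1\in\mathbb C^{n_r},\qquad Z=GX+N_2\in\mathbb C^{n_e}.$$
The noises are standard circular Gaussian. The variables $H,G,N_1,N_2$ are independent, and i.i.d. over time. Bob knows $H$, Eve knows $H$ and $G$, and the transmitter knows only their laws.

The secrecy capacity $C_s(P)$ is the supremum of the rates achievable with vanishing error probability and vanishing leakage rate, as in [1]. Logarithms are natural.

### Previous results

Lin and Lin [1], extending [2], found $C_s(P)$ for i.i.d. Rayleigh fading when Bob has at least as many antennas as Eve and at least as large a channel variance. That channel is degraded and a Gaussian input is optimal. The capacity stays bounded when $n_r=n_e$.

Stochastic orders give further degraded cases [3, 4]. Leroy, Arbi, Geller and Rioul [5] proved that Gaussian inputs are optimal whenever Bob's fading channel is less noisy than Eve's, and that this can fail otherwise. For correlated fading, the optimization over Gaussian inputs was studied in [6]. Non-Gaussian perturbations are also known to improve on Gaussian inputs in fading broadcast channels [7].

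Without an ordering, the main converse tool is the aligned-image-sets method of Davoodi and Jafar [8, 9]. For fading with bounded densities, it compares the output entropies of two receivers up to an error $O(\log\log P)$. This suffices to find the coefficient of $\log P$, and I do not claim that coefficient as new. The method does not decide whether a capacity with zero degrees of freedom is bounded.

### New results

Call a random matrix $A$ **regular** if $\mathbb E\|A\|^2<\infty$ and its differential entropy satisfies $h(A)>-\infty$. Every Rayleigh or Rician model with nonsingular covariance is regular. This includes a channel estimate with a fixed nondegenerate Gaussian error.

A regular matrix has full rank almost surely. Let $\nu_A$ be the law of its row space $(\ker A)^\perp$. Put
$$r=\min(n,n_r),\qquad s=\min(n,n_e).$$
When $r=s$, put
$$\tau=\sup_E|\nu_H(E)-\nu_G(E)|\in[0,1].$$

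**Theorem 1.** Let $H$ and $G$ be regular. As $P\to\infty$,
$$
C_s(P)=\begin{cases}
(r-s)\log P+O(1), & r>s,\\
(2\tau+o(1))\log\log P, & r=s,\\
O(1), & r<s.
\end{cases}
$$
When $r=s$ we also have $C_s(P)\le 2\tau\log\log P+O(1)$. Hence $C_s$ is bounded if and only if either $r<s$, or $r=s$ and $\nu_H=\nu_G$.

Thus the saturation found in [1, 2] for $n_r=n_e<n$ occurs only because the two row spaces there have exactly the same law. If the laws differ, $C_s$ is unbounded. By concavity it is then positive at every $P>0$, however large Eve's gain is.

**Example.** Let $H=(aw_1,bw_2)$ and $G=\sigma(w_3,w_4)$, with $w_j$ i.i.d. $\mathcal{CN}(0,1)$ and $a,b,\sigma>0$. The ratios $H_2/H_1$ and $G_2/G_1$ are circularly symmetric. Their squared moduli have distribution functions $x/(b^2/a^2+x)$ and $x/(1+x)$. For $a\ne b$ the densities cross only at $x=b/a$. So for every $\sigma$,
$$C_s(P)=\Big(\frac{2|a-b|}{a+b}+o(1)\Big)\log\log P .$$

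The question posed in [1] was how to choose the auxiliary variable $U$ in the Csiszár–Körner rate
$$R(U,X)=I(U;Y|H)-I(U;Z|G).$$
The next theorem shows that the usual choices fail when $\tau>0$.

**Theorem 2.** Let $H,G$ be regular and $r=s$.

1. $R(U,X)$ is bounded uniformly over all jointly circular Gaussian pairs $(U,X)$, of any power. This includes Gaussian artificial noise.
2. Without prefixing, $\sup_{\mathbb E\|X\|^2\le P}R(X,X)=(\tau+o(1))\log\log P$.

The construction also applies to the two-user broadcast channel in which the transmitter knows one user's channel exactly. Davoodi and Jafar [8] proved that its degrees of freedom collapse to one, which settled a conjecture of Lapidoth, Shamai and Wigger. We find the next term for complex i.i.d. fading.

**Theorem 3.** Let $X\in\mathbb C^2$, $Y_1=X_1+N_1$ and $Y_2=GX+N_2$. Suppose $G$ is a regular $1\times2$ matrix, i.i.d. over time, known to the receivers but not to the transmitter. The sum capacity, with no secrecy constraint, is
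$$\log P+(1+o(1))\log\log P.$$

All these results are asymptotic. The $O(1)$ terms depend on the fading laws, and the exact capacity at finite SNR is not determined here.

### The idea

A signal of power $P$ has room for roughly $\log P$ digits. We send each digit along a direction that would be nulled by one particular guess of the channel, and let the guess move slowly from digit to digit.

Every channel swept by the guesses nearly nulls some digit. This costs it $\log\log P$ nats of output entropy. The channels that are not swept lose almost nothing. We use one such signal as data, compressed where Eve's channel is more likely than Bob's. We use another as artificial noise, compressed where Bob's channel is more likely than Eve's. Each contributes $\tau\log\log P$.

Slowly varying slopes are a classical device for constructing Besicovitch sets [10, 11, 12]. Lemma 8 and Proposition 9 are in the spirit of Davies's covering theorem [13] and Falconer's prescribed projection theorem [14]. The versions needed here are proved in full.

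## 2. Preliminaries

### Coding theorem

Let $F(P)$ be the supremum of $R(U,X)$ over pairs $(U,X)$ that are independent of the fading and the noise and satisfy $\mathbb E\|X\|^2\le P$. We use the Csiszár–Körner theorem [15, 16] in the following form:
$$F\le C_s,\qquad C_s\le f\ \text{ for every concave nondecreasing } f\ge F. \tag{1}$$
The standard converse bounds the rate by $I(U;Y|H,Q)-I(U;Z|G,Q)$ for a second auxiliary variable $Q$. Conditioning on $Q$ and applying Jensen's inequality gives the second part of (1). See [17] for the role of $Q$ under a cost constraint. Time sharing shows that $C_s$ is concave.

### Notation and elementary facts

We write $\mathsf H$ for discrete entropy. The letter $N$ denotes an independent standard circular Gaussian vector. All inputs have finite second moment. Constants $C$ may depend on the dimensions and the fading laws, but not on $P$ or on the law of $(U,X)$.

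Let $\mathrm{Gr}_k$ be the space of $k$-dimensional subspaces of $\mathbb C^n$, and let $\gamma_k$ be its unitarily invariant probability measure. A probability measure $\nu$ on $\mathrm{Gr}_k$ is **admissible** if $\mathrm{KL}(\nu\|\gamma_k)<\infty$.

Let $\Pi_V$ be the orthogonal projection onto $V$. For a fixed matrix $A$ and a fixed subspace $V$, put
$$i_X(A)=I(X;AX+N),\qquad i_X(V)=i_X(\Pi_V),\qquad i_{X|U}(V)=I(X;\Pi_VX+N\mid U).$$
Then $I(U;\Pi_VX+N)=i_X(V)-i_{X|U}(V)$.

We use the Donsker–Varadhan inequality: for probability measures $\nu,\gamma$ and $\phi\ge0$,
$$\int\log\phi\,d\nu\le \mathrm{KL}(\nu\|\gamma)+\log\int\phi\,d\gamma. \tag{2}$$

For $k<n$ and $V\sim\gamma_k$, the ratio $\|\Pi_Vx\|^2/\|x\|^2$ has the $\mathrm{Beta}(k,n-k)$ law. Therefore
$$\gamma_k\{V:\|\Pi_Vx\|\le t\}\le C\min\{1,(t/\|x\|)^{2k}\}. \tag{3}$$
This also holds trivially for $k=n$.

We need two counting facts.

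**(C1)** If a discrete function $S$ of $X$ determines $AX$ up to a bounded distance, then $i_X(A)\le\mathsf H(S)+C$. Indeed, $i_X(A)\le \mathsf H(S)+I(X;AX+N|S)$, and the Gaussian capacity bound applies to the last term.

**(C2)** If $X$ is uniform on $Q$ points whose images under $A$ are at mutual distance at least $c>0$, then $i_X(A)\ge\log Q-C(c)$. Indeed, $X$ is determined by $AX+N$ together with $N$ rounded to a sufficiently fine fixed lattice. The rounded noise has finite entropy.

### Reduction to row spaces

**Lemma 4.** Let $A$ be a fixed matrix of rank $k$, with row space $V$ and nonzero singular values $\sigma_1\ge\dots\ge\sigma_k$. Then
$$|i_X(A)-i_X(V)|\le 2k\max_j|\log\sigma_j|.$$
If $A$ is random and regular, then $\nu_A$ is admissible and $\mathbb E\max_j|\log\sigma_j|<\infty$.

*Proof.* The singular value decomposition and data processing give $i_X(\sigma_k\Pi_V)\le i_X(A)\le i_X(\sigma_1\Pi_V)$. For a random vector $\xi\in\mathbb C^k$ and $a\ge1$,
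$$h(\xi+N)\le h(a\xi+N)=2k\log a+h(\xi+N/a)\le 2k\log a+h(\xi+N).$$
This proves the first claim.

A regular matrix has finite relative entropy with respect to a standard Gaussian matrix. Data processing then shows that $\nu_A$ is admissible.

For a standard Gaussian matrix, let $A'$ be a fixed $k\times k$ submatrix. Then $\sigma_k\ge|\det A'|/\sigma_1^{k-1}$. Also $|\det A'|^2$ is distributed as a product of independent Gamma variables of shapes $1,\dots,k$, so $\mathbb E|\det A'|^{-1}<\infty$. By Cauchy–Schwarz, $\phi=\max(\sigma_1,1/\sigma_k)^{1/2}$ is integrable under the Gaussian law. Now apply (2) to $\phi$. ∎

Consequently, uniformly in $(U,X)$,
$$R(U,X)=\int(i_X-i_{X|U})\,d\nu_H-\int(i_X-i_{X|U})\,d\nu_G+O(1). \tag{4}$$

## 3. The converse for r ≥ s

Define the concave nondecreasing functions
$$g_{m,k}(P)=\begin{cases}(m-k)\log(1+P),&m>k,\\ \log\log(e+P),&m=k,\\0,&m<k.\end{cases}$$
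The next lemma is a single-letter form of the aligned-image-sets bound [8]. Its proof uses Kaufman's method of averaging over projections [18].

**Lemma 5.** Let $\nu$ be admissible on $\mathrm{Gr}_k$, and let $\nu'\le\nu$ be a measure of total mass $p$. If $V_0\in\mathrm{Gr}_m$ and $\mathbb E\|X\|^2\le P$, then
$$\int\big(i_X(V_0)-i_X(V)\big)\,d\nu'(V)\le p\,g_{m,k}(P)+C,$$
where $C$ depends only on $n$ and $\nu$.

*Proof.* Let $\mu$ be the law of $X$. Put
$$\psi(z)=(1+\|z\|)^{-2k},\qquad \Phi(x)=\int\psi(x-x')\,d\mu(x').$$

*A lower bound for random $V$.* Take the noise in $V\cong\mathbb C^k$, and let $f_V$ be the density of $\Pi_VX+N$. Then
$$\mathbb E_N f_V(\Pi_Vx+N)=(2\pi)^{-k}\int e^{-\|\Pi_V(x-x')\|^2/2}\,d\mu(x').$$
Jensen's inequality gives
$$i_X(V)\ge-\mathbb E\log\int e^{-\|\Pi_V(X-x')\|^2/2}\,d\mu(x')-C.$$
By (3), $\int e^{-\|\Pi_Vz\|^2/2}\,d\gamma_k(V)\le C\psi(z)$. Applying (2) for each value of $X$, we obtain, for every admissible $\tilde\nu$,
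$$\int i_X\,d\tilde\nu\ge-\mathbb E\log\Phi(X)-\mathrm{KL}(\tilde\nu\|\gamma_k)-C. \tag{5}$$
Here $C$ depends only on $n$.

*An upper bound for $V_0$.* Identify $V_0$ with $\mathbb R^{2m}$. Let $S$ be $\Pi_{V_0}X$ rounded to $\mathbb Z^{2m}$, and let $q$ be its probability mass function. Use the same formula to define $\psi$ on this lattice.

By (C1), $i_X(V_0)\le\mathsf H(S)+C$. Projection does not increase distances, so $\Phi(X)\le C(q*\psi)(S)$.

Let $w(z)=(1+\|z\|^2/(1+P))^{-n}$. Jensen's inequality gives $\mathbb E\log(1/w(S))\le C$. A second application gives
$$i_X(V_0)+\mathbb E\log\Phi(X)\le\mathbb E\log\frac{w(S)(q*\psi)(S)}{q(S)}+C\le\log\sum_z w(z)(q*\psi)(z)+C.$$
Both $w$ and $\psi$ are radially decreasing, so
$$w(z)\psi(z-z')\le w(z)\psi(z)+w(z-z')\psi(z-z').$$
The last sum is therefore at most $2\sum_z w(z)\psi(z)$. Splitting at $\|z\|=\sqrt{1+P}$ shows that this is at most $Ce^{g_{m,k}(P)}$. Hence
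$$i_X(V_0)+\mathbb E\log\Phi(X)\le g_{m,k}(P)+C. \tag{6}$$

*Conclusion.* We may assume $p>0$. Combine (6) with (5) for $\tilde\nu=\nu'/p$, and multiply by $p$. With $f=d\nu/d\gamma_k$, the remaining term satisfies
$$p\,\mathrm{KL}(\nu'/p\,\|\gamma_k)\le\int f\log^+\!f\,d\gamma_k+p\log(1/p)\le C.\qquad∎$$

### The case r > s

Apply Lemma 5 with $(m,k)=(r,s)$ and average over $V_0\sim\nu_H$. This gives
$$\int i_X\,d\nu_H-\int i_X\,d\nu_G\le(r-s)\log(1+P)+C.$$
Next apply it with $(m,k)=(s,r)$ to each conditional law of $X$ given $U$. This gives
$$\int i_{X|U}\,d\nu_G-\int i_{X|U}\,d\nu_H\le C.$$
The upper bound in Theorem 1 follows from (4) and (1).

For the lower bound take $U=X\sim\mathcal{CN}(0,(P/n)I)$. Then $i_X(V)=\dim V\cdot\log(1+P/n)$, and (4) gives the claim.

### Upper bounds for r = s

Write $\nu_H-\nu_G=\nu_+-\nu_-$, where $\nu_+\le\nu_H$ and $\nu_-\le\nu_G$ both have mass $\tau$. If $\tau>0$, apply Lemma 5 with $\nu'=\nu_-$ and average over $V_0\sim\nu_+/\tau$. Then exchange the two measures. This yields
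$$\Big|\int i_X\,d(\nu_H-\nu_G)\Big|\le\tau\log\log(e+P)+C. \tag{7}$$
The bound is trivial if $\tau=0$.

By conditioning on $U$ and using concavity, (7) also holds with $i_{X|U}$ in place of $i_X$. Now (4) and (1) give
$$C_s(P)\le2\tau\log\log(e+P)+C.$$
When $U=X$ we have $i_{X|U}=0$. This gives the upper bound in Theorem 2(2).

### Proof of Theorem 2(1)

Let $k=r=s$, and let $X$ be circular Gaussian with covariance eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Work in an eigenbasis. Let $O$ be an $n\times k$ matrix whose columns form an orthonormal basis of $V$, and let $O_I$ be its submatrix with rows in $I$. The Cauchy–Binet formula gives
$$i_X(V)=\log\sum_{|I|=k}|\det O_I|^2\prod_{j\in I}(1+\lambda_j),\qquad \sum_{|I|=k}|\det O_I|^2=1.$$
Put $I_0=\{1,\dots,k\}$ and $a=\sum_{j\le k}\log(1+\lambda_j)$. Then
$$a+\log|\det O_{I_0}|^2\le i_X(V)\le a.$$

Under $\gamma_k$ we may take $O=A(A^*A)^{-1/2}$ with $A$ standard Gaussian. As in Lemma 4, $|\det O_{I_0}|^{-1/2}$ is integrable, and its integral does not depend on the eigenbasis.

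By (2), both $\int i_X\,d\nu_H$ and $\int i_X\,d\nu_G$ equal $a+O(1)$, uniformly in the covariance. The conditional law of $X$ given $U$ is also circular Gaussian about its mean, so the same argument applies to it. By (4), $R(U,X)=O(1)$. ∎

## 4. Inputs with prescribed projections

Fix $1\le k<n$ and let $\Omega=\mathbb C^{k\times(n-k)}$. For $M\in\Omega$ put
$$A_M=[\,I_k\ \ M\,],\qquad V_M=(\ker A_M)^\perp.$$
The map $M\mapsto V_M$ is a smooth chart covering $\mathrm{Gr}_k$ up to a null set. We use it to regard admissible measures as absolutely continuous measures on $\Omega$.

A **slab** is a set
$$\{M\in\Omega: a^*Mb\in D\},$$
where $a\in\mathbb C^k$ and $b\in\mathbb C^{n-k}$ are nonzero and $D\subset\mathbb C$ is a closed disc of positive radius.

### 4.1 The constellation

**Lemma 6.** Let $E$ be a union of $m\ge1$ slabs. For each integer $L\ge2$ there is a family of $Q_L=L^{2kmL}$ points $x_d\in\mathbb C^n$ with the following properties as $L\to\infty$.

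1. $\max_d\|x_d\|\le L^{mL+o(1)}$.
2. For each $M\notin E$ there is $c_M>0$ such that, for all large $L$, the $Q_L$ points $A_Mx_d$ are at mutual distance at least $c_M$.
3. For each $M\in E$, the points $A_Mx_d$ can be covered by $Q_LL^{-1+o(1)}$ unit balls.

*Proof.* Constants in this proof may depend on $E$ and $M$, but not on $L$.

*Sweeping one slab.* Write the slab as $\{|a^*Mb-c|\le R\}$ with $\|a\|=1$. Decompose $u\in\mathbb C^k$ as $u=za+u'$ with $u'\perp a$. For $0\le t\le R$ define a real-linear map $T(t):\mathbb C^k\to\mathbb C^k\times\mathbb C^{n-k}$ by
$$T(t)u=\big(u'-(cz+t\bar z)a,\ \ zb\big).$$
The component of $A_MT(t)u$ along $a$ is $(a^*Mb-c)z-t\bar z$. Its component orthogonal to $a$ is $u'+z(Mb)_\perp$. Hence
$$A_MT(t)\text{ is singular}\iff|a^*Mb-c|=t. \tag{8}$$
The conjugate $\bar z$ is what lets a one-parameter family of maps sweep the whole disc.

*Construction.* For each slab in turn, list the $L$ maps $T(R/L),T(2R/L),\dots,T(R)$. This gives uniformly bounded maps $T_1,\dots,T_K$, with $K=mL$, such that
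$$\sum_{j<K}\|T_{j+1}-T_j\|\le C.$$
Put
$$\epsilon_j=\sqrt{\log L}\,\|T_{j+1}-T_j\|,\qquad\lambda_1=1,\qquad\lambda_{j+1}=(1+\epsilon_j)L\lambda_j.$$
Then
$$L^{j-1}\le\lambda_j\le L^{j-1}e^{C\sqrt{\log L}},\qquad \sum_{i<j}L\lambda_i\le2\lambda_j. \tag{9}$$

Identify $\mathbb C^k$ with $\mathbb R^{2k}$. For digits $d_j\in\{0,\dots,L-1\}^{2k}$ and $d=(d_1,\dots,d_K)$, define
$$x_d=\sum_{j=1}^K\lambda_jT_jd_j.$$
Property 1 follows from (9). Below we write $B_j=A_MT_j$.

*Property 2.* Let $M\notin E$. By (8) and compactness, the maps $B_j^{-1}$ are bounded uniformly in $j$ and $L$. So for large $L$ and all $j<K$, in the operator norm induced by $\|\cdot\|_\infty$,
$$\|B_{j+1}^{-1}B_j\|\le1+C\|T_{j+1}-T_j\|\le1+\epsilon_j.$$

Take $d\ne d'$, and put
$$\Delta_j=d_j-d_j',\qquad u_j=\lambda_j^{-1}B_j^{-1}\sum_{i\le j}\lambda_iB_i\Delta_i.$$
Then $u_1=\Delta_1$, and
$$u_{j+1}-\Delta_{j+1}=\frac{\lambda_j}{\lambda_{j+1}}B_{j+1}^{-1}B_ju_j.$$
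It follows that $\|u_{j+1}-\Delta_{j+1}\|_\infty\le\|u_j\|_\infty/L$. Since $\|\Delta_j\|_\infty\le L-1$, induction gives
$$\|u_j-\Delta_j\|_\infty\le1-L^{1-j}.$$

Let $j$ be the largest index with $\Delta_j\ne0$. Then $\|u_j\|_\infty\ge L^{1-j}$, so
$$\|B_j^{-1}A_M(x_d-x_{d'})\|_\infty=\lambda_j\|u_j\|_\infty\ge1.$$
The uniform bound on $B_j^{-1}$ now gives property 2.

*Property 3.* Let $M\in E$. By (8), some $B_j$ is within $C/L$ of a singular real-linear map $B$ of bounded norm. Fix the digits $d_i$ with $i>j$. There are $L^{2k(K-j)}$ ways to do so. By (9),
$$\sum_{i\le j}\lambda_iB_id_i=\lambda_jBd_j+O(\lambda_j).$$
The image of $B$ lies in a real hyperplane. So these sums lie in a box with one side of length $C\lambda_j$ and $2k-1$ sides of length $CL\lambda_j$. The total number of unit balls needed is at most
$$CL^{2k(K-j)}\lambda_j^{2k}L^{2k-1}\le CL^{2kK-1}e^{C\sqrt{\log L}}=Q_LL^{-1+o(1)}.\qquad∎$$

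### 4.2 Every set is nearly a finite union of slabs

Fix a probability measure $\omega$. Call a set $F$ **approximable** by a family of sets if, for every $\varepsilon>0$, some finite union $E$ of members of the family satisfies $\omega(F\triangle E)<\varepsilon$.

The approximable sets are closed under countable unions and under limits in measure. If they include all closed polydiscs, then they include all open sets, and hence all Borel sets by outer regularity.

**Lemma 7.** Let $\omega$ be an absolutely continuous probability measure on $\mathbb C^2$, and let $\eta>0$. Every Borel set is approximable by the strips
$$\{(x,y):x-\theta y\in D\},\qquad |\theta|\le\eta,\quad D\text{ a closed disc}.$$

*Proof.* It suffices to approximate a product $D_1\times D_2$ of closed discs. Choose a nonempty finite union $E$ of closed discs, disjoint from $D_2$, such that
$$\omega\{y\notin D_2\cup E\}<\varepsilon.$$

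Apply Lemma 6 to $E$ with $k=1$ and $n=2$, where slabs are just discs. Write $x_d=(\alpha_d,\beta_d)$. Let $\Lambda_y$ be the union of the closed unit discs centred at the points $\alpha_d+\beta_dy$. For fixed $y$ and large $L$, its area satisfies
$$|\Lambda_y|\ge c(y)Q_L\ \ \text{ if }y\in D_2,\qquad|\Lambda_y|\le Q_LL^{-1+o(1)}\ \ \text{ if }y\in E,$$
where $c(y)>0$.

Put $\delta=L^{-1}(1+\max_d\|x_d\|)^{-1}$. Let $\Xi$ be a Poisson point process on $D_1$ with intensity $\sqrt L/(\delta^2Q_L)$. Define
$$\Sigma_L=\bigcup_{\xi\in\Xi}\ \bigcup_d\ \{(x,y):|x-\xi-\delta(\alpha_d+\beta_dy)|\le\delta\}.$$
This is almost surely a finite union of strips with slopes of modulus at most $1/L$. Moreover,
$$\Pr\{(x,y)\in\Sigma_L\}=1-\exp\Big(-\frac{\sqrt L\;|D_1\cap(x-\delta\Lambda_y)|}{\delta^2Q_L}\Big).$$

For fixed $y$, the set $\delta\Lambda_y$ shrinks to the origin as $L\to\infty$. So this probability tends to $1$ if $x$ is interior to $D_1$ and $y\in D_2$. It tends to $0$ if $x\notin D_1$ or $y\in E$. By dominated convergence,
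$$\limsup_{L\to\infty}\mathbb E\,\omega\big(\Sigma_L\triangle(D_1\times D_2)\big)<\varepsilon.$$
For large $L$, some realization of $\Sigma_L$ is therefore the required union. ∎

**Lemma 8.** For any absolutely continuous probability measure $\omega$ on $\Omega$, every Borel set is approximable by slabs.

*Proof.* We show that the intersection of two slabs
$$\Sigma=\{a^*Mb\in D\},\qquad\Sigma'=\{a'^*Mb'\in D'\}$$
is approximable. It then follows that the approximable sets are closed under finite intersections. They therefore include all polydiscs, which proves the lemma.

*Case 1: $b'$ is proportional to $b$.* After rescaling we may assume $b'=b$.

If $a'$ is also proportional to $a$, the intersection is the preimage of a Borel subset of $\mathbb C$ under $M\mapsto a^*Mb$. Approximate that subset by discs.

Otherwise the linear map $M\mapsto(a^*Mb,a'^*Mb)$ is onto $\mathbb C^2$, so the image of $\omega$ is absolutely continuous. A strip pulls back to a slab $\{(a-\bar\theta a')^*Mb\in D''\}$. Lemma 7 gives the claim.

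*Case 2: $b$ and $b'$ are linearly independent.* The map $M\mapsto(a^*Mb',a^*Mb)$ is onto $\mathbb C^2$. By Lemma 7, $\Sigma$ is within $\varepsilon$ in measure of a finite union of slabs
$$\Sigma_j=\{a^*M(b'-\theta_jb)\in D_j\},\qquad|\theta_j|\le\eta.$$
Put $\Sigma_j'=\{a'^*M(b'-\theta_jb)\in D'\}$. Each $\Sigma_j\cap\Sigma_j'$ is approximable by Case 1.

All the sets $\Sigma_j'\triangle\Sigma'$ lie in the single set
$$\mathcal N_\eta=\{M:\operatorname{dist}(a'^*Mb',\partial D')\le\eta|a'^*Mb|\},$$
and $\omega(\mathcal N_\eta)\to0$ as $\eta\to0$. The union $\bigcup_j(\Sigma_j\cap\Sigma_j')$ differs from $\Sigma\cap\Sigma'$ by measure at most $\varepsilon+\omega(\mathcal N_\eta)$. Let $\varepsilon,\eta\to0$. ∎

### 4.3 From constellations to mutual information

We first record a scaling identity. Let $S,S',\Gamma$ be independent vectors in $\mathbb C^n$, with $\Gamma$ standard circular Gaussian. Suppose $\rho\ge1$ and $\mathbb E\|S'\|^2\le\rho^2$. Then for $X=\rho(S+\Gamma)+S'$ and every $V\in\mathrm{Gr}_k$,
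$$0\le i_X(V)-2k\log\rho-i_S(V)\le k\log3. \tag{10}$$

To prove this, work in $V\cong\mathbb C^k$ and put $\xi=(\Pi_VS'+N)/\rho$, so that $\mathbb E\|\xi\|^2\le k+1$. By scaling of differential entropy, the middle expression in (10) equals
$$h(\Pi_VS+\Pi_V\Gamma+\xi)-h(\Pi_VS+\Pi_V\Gamma)=I(\xi;\ \xi+\Pi_VS+\Pi_V\Gamma).$$
This lies between $0$ and $I(\xi;\xi+\Pi_V\Gamma)\le k\log3$.

**Proposition 9.** Let $E$ be a nonempty finite union of slabs. For large $P$ there are inputs $X_P$ with $\mathbb E\|X_P\|^2\le P$ such that, for every admissible $\nu$,
$$\int i_{X_P}\,d\nu=k\log P-(\nu(E)+o(1))\log\log P.$$
Moreover, $i_{X_P}(V_M)=k\log P+o(\log\log P)$ for each $M\notin E$.

*Proof.* Put $\ell=\log\log P$ and $L=\lfloor(\log P)/\ell^2\rfloor$. Then $\log L\sim\ell$ and $L^{2mL}=P^{o(1)}$.

Let $S=x_d$, where $d$ is uniform in the construction of Lemma 6. Define
$$\rho^2=\frac{P}{n+L^{2mL}+\max_d\|x_d\|^2},\qquad X_P=\rho(S+\Gamma).$$
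The power constraint holds, and $\rho\ge1$ for large $P$. Property 1 gives $2k\log\rho=k\log P-\log Q_L+o(\ell)$.

Define the normalized entropy loss
$$\delta_P(V)=\frac{\log Q_L-i_S(V)}{\ell}\ge0.$$
By (10) with $S'=0$, uniformly in $V$,
$$i_{X_P}(V)=k\log P-\ell\,\delta_P(V)+o(\ell).$$
Properties 2 and 3, together with (C2), (C1) and Lemma 4, give
$$\delta_P(V_M)\to0\ \ \text{ if }M\notin E,\qquad\liminf_{P\to\infty}\delta_P(V_M)\ge1\ \ \text{ if }M\in E.$$
This proves the second assertion. Fatou's lemma gives $\liminf\int\delta_P\,d\nu\ge\nu(E)$.

For the reverse inequality, fix $M_0\notin E$. Such a point exists: take a large multiple of a matrix at which all the linear forms defining the slabs are nonzero.

Fix $\eta>0$ and put $F_P=\{\delta_P>\eta\}$. Since $\delta_P\to0$ off $E$, we have $\limsup\nu(F_P)\le\nu(E)$. Apply Lemma 5 to the input $S$, whose power is at most $P$, with $V_0=V_{M_0}$ and $\nu'=\nu|_{F_P}$. This gives
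$$\int_{F_P}\delta_P\,d\nu\le\nu(F_P)+\delta_P(V_{M_0})+o(1).$$
Hence $\limsup\int\delta_P\,d\nu\le\nu(E)+\eta$. Let $\eta\to0$. ∎

## 5. Achievability for r = s

There is nothing to prove if $\tau=0$. So assume $\tau>0$, which forces $k=r=s<n$.

Fix $0<\varepsilon<\tau$. Apply Lemma 8 with $\omega=(\nu_H+\nu_G)/2$ to the two parts of a Hahn decomposition of $\nu_H-\nu_G$. We obtain finite unions of slabs $E_1,E_2$ with
$$(\nu_G-\nu_H)(E_1)\ge\tau-\varepsilon,\qquad(\nu_H-\nu_G)(E_2)\ge\tau-\varepsilon.$$

Put $p=P^{1/3}$. Let $S$ and $S'$ be independent inputs of power at most $p$, given by Proposition 9 for $E_1$ and $E_2$ respectively. With an independent standard circular Gaussian $\Gamma$, set
$$U=\sqrt p\,(S+\Gamma),\qquad X=U+S'.$$
Then $\mathbb E\|X\|^2\le2p(p+n+1)\le P$ for large $P$.

We have $i_{X|U}=i_{S'}$. By (10), $i_X=k\log p+i_S+O(1)$ uniformly. The term $k\log p$ cancels in (4), so
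$$
\begin{aligned}
R(U,X)&=\int(i_S-i_{S'})\,d(\nu_H-\nu_G)+O(1)\\
&=\big[(\nu_G-\nu_H)(E_1)+(\nu_H-\nu_G)(E_2)+o(1)\big]\log\log p\\
&\ge(2\tau-2\varepsilon-o(1))\log\log P.
\end{aligned}
$$
Letting $\varepsilon\to0$ completes the case $r=s$ of Theorem 1.

In the same way, $R(S,S)\ge(\tau-\varepsilon-o(1))\log\log P$. This completes the proof of Theorem 2. ∎

## 6. The capacity is bounded when r < s

Let $V\sim\nu_H$ and $W\sim\nu_G$, and put $Y_0=\Pi_VX+N$ and $Z_0=\Pi_WX+N'$. By (1) and (4), it suffices to prove
$$I(U;Y_0|V)\le I(U;Z_0|W)+C.$$

Round $N'$ to a point $[N']$ of a fixed lattice, so that $\|N'-[N']\|\le1$. Put $\hat Z=Z_0-[N']$. Then
$$\|\hat Z-\Pi_WX\|\le1,\qquad I(U;\hat Z|W)\le I(U;Z_0|W)+\mathsf H([N']).$$
So it is enough to show
$$I(U;Y_0|V)\le I(U;\hat Z|W)+C. \tag{11}$$

Put $\beta=2r+1$, so that $2r<\beta<2s$. We split the input into pieces that are at least $\beta$-dimensional. Because $\beta<2s$, Eve can almost identify the piece. Because $\beta>2r$, Bob has only a bounded advantage within a piece.

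We will use the following estimate twice. Write $B(c,t)$ for a closed ball. Suppose a measure $\kappa$ satisfies $\kappa(B(c,t))\le a(t/t_0)^\beta$ for all $t\ge t_0$. Applying (3) on dyadic annuli gives
$$(\kappa\otimes\gamma_s)\{(x,W):\|\Pi_W(x-c)\|\le3t_0\}\le Ca\sum_{l\ge0}2^{(\beta-2s)l}\le Ca. \tag{12}$$

**Step 1: a greedy decomposition.** Let $\mu_1$ be the law of $X$. Given $\mu_j\ne0$, choose a ball $B_j=B(c_j,\rho_j)$ with $\rho_j\ge1$ for which $\mu_j(B_j)/\rho_j^\beta$ is at least half its supremum over all such balls. Put
$$p_j=\mu_j(B_j),\qquad\mu_{j+1}=\mu_j|_{B_j^c}.$$
Stop if $\mu_{j+1}=0$. By the choice of $B_j$,
$$\mu_j(B(c,t))\le2p_j(t/\rho_j)^\beta\qquad\text{for all }c\text{ and all }t\ge1. \tag{13}$$

We have $\sum_jp_j\le1$. If the process does not stop, then $p_j\to0$, and (13) shows that the remaining mass of every ball tends to zero. In either case the balls $B_j$ cover $X$ almost surely.

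Let $J$ be the first index with $X\in B_J$. Then $\Pr\{J=j\}=p_j$, and $\mu_j(\cdot)=\Pr\{X\in\cdot,\ J\ge j\}$.

**Step 2: Eve almost knows $J$.** List, in increasing order, the indices $j$ with $\|\hat Z-\Pi_Wc_j\|\le2\rho_j$. The list is determined by $(\hat Z,W)$, and it contains $J$. Let $T$ be the position of $J$ in the list. Then
$$T\le T'(X,W):=\#\{j\le J:\|\Pi_W(X-c_j)\|\le3\rho_j\}.$$
Applying (12) and (13) to each $\mu_j$ gives
$$\int T'\,d(\mu_1\otimes\gamma_s)\le C\sum_jp_j\le C.$$
By (2), $\mathbb E\log T\le C$ when $W\sim\nu_G$. Comparing the law of $T$ with the distribution $6/(\pi^2t^2)$ on the positive integers yields
$$\mathsf H(J|\hat Z,W)\le\mathsf H(T)\le2\,\mathbb E\log T+\log(\pi^2/6)\le C. \tag{14}$$

**Step 3: comparison within a piece.** In this step, condition throughout on $J=j$. Write $\rho=\rho_j$. Let $\mu$ be the conditional law of $X$, and let $\mu^u$ be its law given also $U=u$. The measure $\mu$ is supported in a ball of radius $\rho$. By (13),
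$$\mu(B(c,t))\le2(t/\rho)^\beta\qquad\text{for all }c\text{ and all }t\ge1. \tag{15}$$

Let $\mathcal T=\{2\rho,\rho,\rho/2,\dots\}\cap[1,\infty)$, and define
$$\Psi(u,x)=\sum_{t\in\mathcal T}(\rho/t)^{2r}\mu^u(B(x,t)).$$

*Bob's information.* For $0\le d\le2\rho$, the smallest $t\in\mathcal T$ with $t\ge d$ satisfies $t\le2(1+d)$. Therefore, for $x\in B_j$,
$$\rho^{2r}\int(1+\|x-x'\|)^{-2r}\,d\mu^u(x')\le C\Psi(u,x).$$
The Gaussian capacity bound gives $i_X(V)\le2r\log\rho+C$. Applying (5) with $k=r$ to each $\mu^u$, we obtain
$$I(U;Y_0|V)\le\mathbb E\log\Psi(U,X)+C. \tag{16}$$

*Eve's information.* For fixed $W$, define
$$f_W(u,z)=\sum_{t\in\mathcal T}(\rho/t)^{2r}\mu^u\{x':\|\Pi_Wx'-z\|\le2t\}.$$
Since $\|\hat Z-\Pi_WX\|\le1\le t$, we have $f_W(U,\hat Z)\ge\Psi(U,X)$.

Under the product of the marginal laws of $U$ and $\hat Z$, for this fixed $W$, the mean of $f_W$ is at most
$$\phi(W)=\sum_{t\in\mathcal T}(\rho/t)^{2r}(\mu\otimes\mu)\{(x,x'):\|\Pi_W(x-x')\|\le3t\}.$$
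By (12) and (15),
$$\int\phi\,d\gamma_s\le C\sum_{t\in\mathcal T}(t/\rho)^{\beta-2r}\le C.$$

Apply (2) first to $f_W$, comparing the joint law of $(U,\hat Z)$ with the product of its marginals. Then apply it to $\phi$, comparing $\nu_G$ with $\gamma_s$. This gives
$$\mathbb E\log\Psi(U,X)\le I(U;\hat Z|W)+\mathbb E\log\phi(W)\le I(U;\hat Z|W)+C. \tag{17}$$
The constants in (16) and (17) do not depend on $j$.

**Step 4: conclusion.** Averaging (16) and (17) over $J$ gives $I(U;Y_0|V,J)\le I(U;\hat Z|W,J)+C$. The subspaces $V,W$ are independent of $(U,J)$, so
$$
\begin{aligned}
I(U;Y_0|V)&\le I(U;J)+I(U;Y_0|V,J)\\
&\le I(U;J,\hat Z|W)+C\\
&\le I(U;\hat Z|W)+\mathsf H(J|\hat Z,W)+C.
\end{aligned}
$$
By (14), this is (11). The proof of Theorem 1 is complete. ∎

## 7. Proof of Theorem 3

Here $n=2$ and $k=1$. The row space of receiver 1 is $V_0$, the point $M=0$ of the chart.

*Converse.* The Körner–Marton outer bound (see [16, Ch. 8]) bounds the sum capacity by the supremum, over $(U,X)$ with $\mathbb E\|X\|^2\le P$, of
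$$I(U;Y_2|G)+I(X;Y_1|U)=I(X;Y_2|G)+\big[I(X;Y_1|U)-I(X;Y_2|G,U)\big].$$
The first term on the right is at most $\log P+O(1)$. By Lemma 4, Lemma 5 and Jensen's inequality, the bracket is at most $\log\log(e+P)+C$.

*Achievability.* Choose a finite union $E$ of closed discs with $0\notin E$ and $\nu_G(E)\ge1-\varepsilon$. Let $S$ be the input of Proposition 9 for $E$, with power $P/2$. Let $U\sim\mathcal{CN}(0,P/2)$ be independent of $S$, and send
$$X=S+(0,U)^{\mathsf T}.$$
Use independent codebooks drawn from the laws of $S$ and $U$. Each receiver decodes only its own codeword.

Receiver 1 does not see $U$. It achieves
$$R_1=i_S(V_0)=\log P+o(\log\log P).$$
Receiver 2 achieves
$$R_2=I(U;Y_2|G)=I(X;Y_2|G)-I(S;GS+N|G).$$

The entry $G_2$ is itself regular, so $\mathbb E\log|G_2|$ is finite by Lemma 4. Hence
$$I(X;Y_2|G)\ge I(U;Y_2|G,S)=\mathbb E\log(1+|G_2|^2P/2)\ge\log P-C.$$
Lemma 4 and Proposition 9 now give $R_2\ge(1-\varepsilon-o(1))\log\log P$. Add the two rates and let $\varepsilon\to0$. ∎
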